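\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathsf{X}}

\begin{document}

\begin{center}
{\Large\bf\textsf{Charge Loss (Slow but Complete) for Flat AdS Black Holes}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\textsf{ABSTRACT}}
\medskip
Ong and Chen argued, within the Hiscock--Weems model, that an AdS Reissner--Nordstr\"om black hole with flat horizon loses practically no charge when the AdS length $L$ is large, and is therefore attracted to extremality. We solve that model for every $L$ and find that extremality repels. We then replace its flat-space Schwinger formula by the exact Hawking flux of a Dirac field on the planar black hole, collected by an absorber. For large $L$ we obtain the discharge exponent from matching upper and lower bounds, valid from weak charge down to exponentially low temperature. The endpoint of the quasi-static evolution has a sharp threshold. If $e^2>8\pi m^2$ [Heaviside--Lorentz units] and the created particles can reach the absorber, then for every $L$ the hole loses \emph{all} of its charge and shrinks self-similarly without approaching extremality. We also determine how close to extremality it settles at large $L$. If $e^2\le 8\pi m^2$, an extremal remnant is an attractor.

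\section*{\large\textsf{1. Cold Black Holes in Search of an Endpoint}}

Any discussion of information loss needs to know how Hawking evaporation \cite{Hawking} ends. The Harlow--Hayden response \cite{HH} to the firewall argument \cite{AMPS}, for instance, compares the lifetime of a black hole with the time needed to decode its radiation. Charged black holes are a demanding test, because they can become very cold.

The standard description is that of Hiscock and Weems \cite{HW} [henceforth HW]. Building on Gibbons \cite{Gibbons}, they combined the Stefan--Boltzmann law with the flat-space Schwinger rate. Asymptotically flat holes then follow an attractor towards the Schwarzschild limit [see also \cite{Ong19}]. Ong, McInnes and Chen \cite{OMC} carried the model over to AdS black holes with flat horizons. Ong and Chen \cite{OC} showed that the resulting discharge rate is exponentially small in the AdS length $L$, and concluded that extremality is an attractor. They left smaller $L$ open.

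Charged emission is now better understood. Brown, Iliesiu, Penington and Usatyuk \cite{BIPU} gave the history of large asymptotically flat holes, including quantum gravity effects. They stressed that emitting a positron moves the hole \emph{away} from extremality, an effect we shall need. Lin and Shiu \cite{LS} and Rakic \cite{Rakic} computed pair creation by such holes at or near extremality. In AdS, the rate is known in the AdS$_2$ throat \cite{PT,CK}, and scalar modes of a near-extremal planar hole have been treated by matched expansions \cite{Zhang}. To our knowledge, no previous work controls the total charge flux of a flat AdS black hole across its range of temperatures, or follows the resulting evolution to its end.

We do both. Section 2 solves the model of \cite{OC} for all $L$. Section 3 proves two-sided bounds on the charge flux directly from the Dirac equation. Section 4 deduces our main result, Proposition \ref{main}. We set $G=c=k_B=1$, keep $\hbar$, and use Heaviside--Lorentz charges.

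\section*{\large\textsf{2. Evolution of Flat Black Holes in the Hiscock--Weems Model}}

In the notation of \cite{OC}, the metric is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\zeta^2+d\xi^2),\qquad
f=\frac{r^2}{L^2}-\frac{8\pi M^*}{r}+\frac{4\pi Q^{*2}}{r^2}.
\end{equation}
We trade $M^*$ and $Q^*$ for the horizon radius $r_h$ and a number $q\in[0,1]$:
\begin{equation}
4\pi Q^{*2}=\frac{3q^2r_h^4}{L^2},\qquad 8\pi M^*=\frac{(1+3q^2)r_h^3}{L^2}.
\end{equation}
The entropy per unit coordinate area and the temperature are
\begin{equation}
S^*=\frac{r_h^2}{4\hbar},\qquad T=\frac{\hbar r_h}{L^2}\,\theta,\qquad \theta:=\frac{3(1-q^2)}{4\pi}.
\end{equation}
Thus $q\propto Q^*/S^*$, and $q=1$ is extremal. The normalized charge-to-mass ratio of \cite{OC} equals $q\,[4/(1+3q^2)]^{2/3}$, which increases with $q$. For a charge carrier of mass $m$ and charge $e$ we put
\begin{equation}
\mu:=\frac{mL}{\hbar},\qquad \nu:=\sqrt{\frac{3}{4\pi}}\,\frac{eL}{\hbar}.
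\end{equation}

Planar holes with equal $q$ differ only by a rescaling of coordinates. By the first law, $dM^*=T\,dS^*+(Q^*/r_h)\,dQ^*$, any emission law that respects this scaling can be written as
\begin{equation}\label{law}
\frac{dQ^*}{dt}=-\frac{e\,r_h^3}{L^4}J(q),\qquad
T\frac{dS^*}{dt}=\frac{\hbar r_h^4}{L^6}\,[H(q)-P(q)].
\end{equation}
Here $J$ is the net flux of charged particles, $H$ is the heat they leave behind, and $P$ is the power in neutral radiation. With $d\tau=4\hbar r_h\,dt/L^4$ and $D:=\pi\nu J/(3q)$, Eq.~(\ref{law}) becomes
\begin{equation}\label{flow}
\frac{d\ln Q^*}{d\tau}=-D,\qquad \frac{d\ln S^*}{d\tau}=-\frac{P-H}{\theta},\qquad
\frac{d\ln q}{d\tau}=\frac{P-H}{\theta}-D .
\end{equation}
The last equation involves $q$ alone. [Reductions of this kind are familiar for Kerr holes \cite{Page,CHT}. A limiting charge-to-mass ratio also occurs in Ori's two-dimensional model \cite{Ori}.]

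Suppose that $q\to q_\infty<1$ as $\tau\to\infty$, and that $\gamma:=(P-H)/\theta$ is positive at $q_\infty$. Then $d\ln r_h/d\tau\to-\gamma/2$, so $t\to\infty$ and $d(1/r_h)/dt\to2\gamma\hbar/L^4$. Hence
\begin{equation}\label{late}
r_h\sim\frac{L^4}{2\gamma\hbar\,t},\qquad T\propto t^{-1},\qquad M^*\propto t^{-3},\qquad Q^*=O(t^{-2}).
\end{equation}

The model of \cite{OMC,OC} reads
\begin{equation}\label{HW}
\frac{dM^*}{dt}=-\frac{\pi^2L^2T^4}{60\hbar^3}+\frac{Q^*}{r_h}\frac{dQ^*}{dt},\qquad
\frac{dQ^*}{dt}=-c_1\frac{Q^{*3}}{r_h^3}\exp\Big(-\frac{c_2r_h^2}{Q^*}\Big),
\end{equation}
where $c_1,c_2>0$ depend on the particle. It has the form (\ref{law}) with $P=\pi^2\theta^4/60$ and $H=0$. Substitution gives
\begin{equation}
\frac{d\ln q}{d\tau}=\frac{9}{1280\pi}\Big[(1-q^2)^3-a_0q^2e^{-b/q}\Big],\qquad
a_0=\frac{80c_1L^2}{3\hbar},\quad b=\sqrt{\frac{4\pi}{3}}\,c_2L .
\end{equation}
The bracket decreases strictly from $1$ at $q=0$ to $-a_0e^{-b}$ at $q=1$. It therefore has exactly one zero, and $\gamma=P/\theta>0$ there. This proves the following.

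\begin{proposition}\label{model}
For every $L$, every solution of Eq.~(\ref{HW}) with $0<q(0)<1$ tends monotonically in $q$ to the unique root $q_\infty\in(0,1)$ of $(1-q^2)^3=a_0q^2e^{-b/q}$. The hole discharges completely according to Eq.~(\ref{late}). As $L\to\infty$, $1-q_\infty^2\sim(a_0e^{-b})^{1/3}$.
\end{proposition}

In \cite{OMC,OC} the hole is destroyed by brane pair production \cite{SW,McInnes} at about $92\%$ of the extremal charge, that is, at $q^2=1/3$.\footnote{The brane action is proportional to $r^2\sqrt f-(r^3-r_h^3)/L$, which tends to $r_h^3(1-3q^2)/(2L)$ at infinity.} By Proposition \ref{model}, a hole that starts below this threshold crosses it if and only if $e^{\sqrt3\,b}>9a_0/8$. The constants of \cite{OC} give $a_0\approx3\times10^{103}(L/\mathrm{cm})^2$ and $b\approx4.56\times10^{-9}L/\mathrm{cm}$. In the range $L\gtrsim1.5\times10^{10}$ cm admitted there, the criterion holds only for $L\gtrsim3.6\times10^{10}$ cm.

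These are statements about a model that ignores curvature and sets $H=0$. We now remove both approximations.

\section*{\large\textsf{3. The Slow Leak of a Charged Dirac Field}}

From here on the horizon is planar. Put $u=r_h/r$ and $f=r^2h/L^2$, so that
\begin{equation}\label{h}
h=1-(1+3q^2)u^3+3q^2u^4=(1-u)\big[3(1-q^2)u^3+(1-u)(1+2u+3u^2)\big].
\end{equation}
The function $h$ increases outwards from $0$ to $1$. We measure frequency $\omega$ in units of $r_h/L^2$ and transverse wave number $k$ in units of $r_h/L$. With the tortoise coordinate $dx=-du/h$, the Dirac equation separates in the usual way [cf.\ \cite{FLMV}] into
\begin{equation}\label{dirac}
\Big[-i\sigma_3\partial_x+\sqrt h\,\Big(\frac{\mu}{u}\sigma_1\pm k\sigma_2\Big)\Big]\psi=(y-w)\psi,\qquad
y:=\nu q(1-u),\quad w:=\nu q-\omega .
\end{equation}
Here $y$ is the drop in electrostatic energy from the horizon, which we also use as a radial coordinate. By the first law, $w$ is the heat the hole gains by emitting the particle. Define
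\begin{equation}
W_k:=\sqrt{h\,(\mu^2/u^2+k^2)},\qquad G_k:=W_k^2,\qquad F:=\frac{y-w}{W_k}.
\end{equation}
The potential barrier is the region $|F|<1$.

\paragraph{The absorber.} A massive particle cannot reach the AdS boundary, so something must remove it. The HW model simply deletes the particles once they are created. We implement the removal explicitly. Fix $\eps\in(0,1)$, freeze the coefficients of Eq.~(\ref{dirac}) beyond $u=\eps$, and let $x$ run to $+\infty$, with the incoming modes there in their vacuum. The absorber thus stays at $r=r_h/\eps$, which preserves the scaling symmetry. The exponents we find will not depend on $\eps$.

Write $y_\eps=\nu q(1-\eps)$. Modes propagate in the absorber on an \emph{upper branch}, $F(y_\eps)>1$, and a \emph{lower branch}, $F(y_\eps)<-1$. Let $\Gamma\in[0,1]$ be the exact transmission probability, and let $n(w)=(1+e^{-w/\theta})^{-1}$. Hawking's formula \cite{Hawking,Gibbons} gives Eq.~(\ref{law}) with
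\begin{equation}\label{flux}
\begin{pmatrix}J\\H\end{pmatrix}=\sum_\pm\int\frac{d^2k\,dw}{(2\pi)^3}\begin{pmatrix}1\\w\end{pmatrix}\Gamma N,\qquad
N=\begin{cases}n(w)&\text{upper branch},\\-n(-w)&\text{lower branch}.\end{cases}
\end{equation}
Both integrals are continuous for $q<1$, by dominated convergence. Since $N$ has the sign of $y_\eps-w$,
\begin{equation}\label{passive}
H\le y_\eps J .
\end{equation}
The upper branch contains modes with $w>0$, which are created spontaneously, exactly when
\begin{equation}
c(q):=\frac{G_0(y_\eps)}{y_\eps^2}=\frac{\mu^2h(\eps)}{\nu^2q^2\eps^2(1-\eps)^2}<1 .
\end{equation}
The function $c(q)$ is independent of $L$ and decreases to $c(1)=(3+2/\eps+1/\eps^2)\mu^2/\nu^2$. An absorber with $c(1)<1$ therefore exists if and only if $\nu^2>6\mu^2$, that is, $e^2>8\pi m^2$. This is the known threshold for pair creation in the throat \cite{PT,FLMV}, whose scalar analogue was proposed as a weak gravity bound in \cite{DH}.

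For the rest of this section we fix $\nu/\mu$, $\eps$ and $q_0<1$ with $c(q_0)<1$, and take $q_0\le q<1$. [For the electron, $\eps=1/2$ and $q_0=10^{-20}$ will do.] Large $L$ means large $\mu$. The letter $C$ denotes constants that depend only on the three fixed numbers, and $R$ denotes any quantity of the form
\begin{equation}
R=C\big[\sqrt\mu+\ln\ln(1/\theta)\big].
\end{equation}

\paragraph{There is only one barrier.} Let primes denote $y$-derivatives. Then
\begin{equation}\label{third}
(\nu q)^3G_k'''=24\mu^2u^{-5}+6k^2(1+3q^2-12q^2u)
\end{equation}
increases with $y$. The function $U_k:=G_k'^2/4-G_kG_k''/2$ obeys $U_k(0)>0$ and $U_k'=-G_kG_k'''/2$. So $U_k$ never rises again once it has started to fall, and it changes sign at most once. Since $W_k''=-U_k/W_k^3$, the function $W_k$ is strictly concave up to some point and convex afterwards.

Take an upper-branch mode and $0<z\le1$. The function $zW_k-y+w$ is concave and then convex, and it is negative at $y_\eps$. Its positive set $\{F<z\}$ is therefore an interval. The set $\{F>-z\}$ is also an interval, because $zW_k+y$ increases. Hence
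\begin{equation}\label{single}
\{y\in(0,y_\eps]:|F|<z\}\ \text{is an interval, possibly empty, for each }z\in(0,1].
\end{equation}

The same shape shows that $W_0-y$ has a unique maximum on $[0,y_\eps]$. It is positive and lies at an interior point $y_*$. Our candidate for the discharge exponent is
\begin{equation}\label{I}
I(q):=\frac{W_0(y_*)-y_*}{\theta},\qquad w_*:=-\theta I(q).
\end{equation}
Since $G_0(0)=0$ and $G_0'''>0$, the quotient $G_0/y$ is convex. Hence $G_0/y\le G_0'(0)+c(q)y$ on $[0,y_\eps]$, where $G_0'(0)=4\pi\theta\mu^2/(\nu q)$. Combining this with $G_0(y_*)>y_*^2$ gives
\begin{equation}\label{top}
y_*<W_0(y_*)\le\frac{G_0'(0)}{1-c(q)}\le C\mu\theta .
\end{equation}
Substituting $u=1-(1-q^2)s$ in Eq.~(\ref{h}), we obtain
\begin{equation}\label{Is}
I(q)=\frac{4\pi}{3}\max_{s:\ \eps\le u\le1}\Big[\mu\sqrt{3us+(3+2/u+1/u^2)s^2}-\nu qs\Big].
\end{equation}
At fixed $s$, the $q$-derivative of the bracket is at most $(\sqrt{3/2}\,\mu-\nu)s<0$. The maximizing $s$ is unique and interior, and it is bounded by Eq.~(\ref{top}). Thus $-C\mu\le dI/dq<0$. As $q\to1$ we may set $u=1$ in Eq.~(\ref{Is}), so $I(q)$ decreases to
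\begin{equation}\label{I1}
I_1=\frac{\pi}{3}\Big(\nu-\sqrt{\nu^2-6\mu^2}\Big).
\end{equation}
This is the AdS$_2$ instanton action \cite{PT}. For $m\ll e$, Eq.~(\ref{Is}) reduces to $\pi\mu^2/(\nu q)$, the Schwinger exponent for the field $Q^*/r_h^2$.

\paragraph{No mode does better than the top of the barrier.} The tunneling action of a mode is
\begin{equation}
\sigma(w,k):=2\int\kappa\,dx,\qquad \kappa:=W_k\sqrt{(1-F^2)_+}\,,
\end{equation}
where $(\cdot)_+$ is the positive part. We claim that on the upper branch
\begin{equation}\label{action}
\sigma(w,k)+\frac{(-w)_+}{\theta}\ \ge\ I(q).
\end{equation}
The idea, as in Affleck's theory of thermal decay \cite{Affleck}, is to compare the Euclidean period under the barrier with the inverse temperature.

The claim is trivial for $w\le w_*$, so let $w>w_*$. The action can only decrease if we set $k=0$ and replace $dx$ by $d\hat x:=u^2dx=\mu^2dy/(\nu qG_0)$. Call the result $\hat\sigma(w)$. It is continuous in $w$, since its integrand is dominated by the integrable function $2W_0$.

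For $0<z\le1$, the function $z^2G_0-(y-w)^2$ has positive third derivative, so it has at most three zeros counted with multiplicity. One of them lies beyond $y_\eps$, because the unfrozen $G_0$ diverges as $u\to0$. Consequently the turning points are simple for $w\ne0$. Across the barrier, $F$ increases from $-1$ to $1$ if $w>0$. If $w<0$, it falls from $1$ to a minimum $F_m>0$ and rises back to $1$. Differentiation gives
\begin{equation}
\frac{d\hat\sigma}{dw}=2\int_{|F|<1}\frac{F\,d\hat x}{\sqrt{1-F^2}},\qquad
\frac{d^2F}{d\hat x^2}=\Omega F,\qquad \Omega:=\frac{\nu^2q^2}{\mu^4}\,U_0 .
\end{equation}
By Eq.~(\ref{third}), $\Omega$ decreases outwards from its horizon value $(2\pi\theta)^2$.

For $w<0$, integrating from the minimum gives $(dF/d\hat x)^2\le(2\pi\theta)^2(F^2-F_m^2)$ on both sides of it. Therefore
\begin{equation}
\frac{d\hat\sigma}{dw}\ge\frac{4}{2\pi\theta}\int_{F_m}^1\frac{F\,dF}{\sqrt{(F^2-F_m^2)(1-F^2)}}=\frac1\theta .
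\end{equation}
For $w>0$, regard $v:=(dF/d\hat x)^2$ and $\Omega$ as functions of $F$. For $0<z<1$,
\[
v(z)-v(-z)=2\int_0^z[\Omega(F)-\Omega(-F)]\,F\,dF\le0,
\]
and therefore
\begin{equation}
\frac{d\hat\sigma}{dw}=2\int_0^1\Big[v(z)^{-1/2}-v(-z)^{-1/2}\Big]\frac{z\,dz}{\sqrt{1-z^2}}\ge0 .
\end{equation}
Integrating these two inequalities upwards from $w_*$ proves Eq.~(\ref{action}).

\paragraph{From the action to the exact transmission.} We cannot simply quote the WKB formula. Turning points merge at the top of the barrier, and the throat becomes infinitely long as $\theta\to0$. We estimate the transfer matrix instead.

Let $\chi=\arctan(ku/\mu)$ and $(\psi_1,\psi_2)=e^{\pm i\chi\sigma_3/2}\psi$. In terms of $\phi_1=\psi_1+\psi_2$ and $\phi_2=i(\psi_1-\psi_2)$, Eq.~(\ref{dirac}) is the real system
\begin{equation}\label{real}
\partial_x\phi_1=W_k(1+\tilde F)\phi_2,\qquad \partial_x\phi_2=W_k(1-\tilde F)\phi_1,\qquad
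\tilde F=F\pm\frac{\partial_x\chi}{2W_k}.
\end{equation}
Since $|\partial_x\chi|\le h/(2u)$, we have $|\tilde F-F|\le\eta:=\sqrt h/(4\mu)$. Note that $\eta$ increases outwards. Define $\tilde\kappa$ like $\kappa$, with $\tilde F$ in place of $F$.

Let $\X_{\mathcal I}\in SL(2,\mathbb R)$ be the transfer matrix across an interval $\mathcal I$, and let $\X$ be the one from the horizon to the absorber. Near the horizon the evolution is a rotation up to an integrable correction, so $\|\X\|$ is well defined. In the absorber it becomes a rotation after conjugation by a diagonal matrix $\mathsf Z\in SL(2,\mathbb R)$ of norm $\rho$, where $\rho^4=(|F|+1)/(|F|-1)$ at $y_\eps$. At both ends the waves of definite current are then $(1,\pm i)$. It follows that $\Gamma=4/(\|\mathsf Z\X\|+\|\mathsf Z\X\|^{-1})^2$, and so
\begin{equation}\label{GX}
\rho^{-2}\|\X\|^{-2}\le\Gamma\le4\rho^2\|\X\|^{-2}.
\end{equation}

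Let $\Lambda=\int W_k\,dx$, taken from the horizon to the absorber. For any $\mu>0$ and any subinterval $\mathcal I$,
\begin{align}
\ln\|\X_{\mathcal I}\|&\le\int_{\mathcal I}\tilde\kappa\,dx+C\ln(2+\Lambda),\label{up}\\
\ln\|\X_{\mathcal I}\|&\ge\int_{\mathcal I}\tilde\kappa\,dx\qquad\text{if }|\tilde F|\le1\text{ on }\mathcal I.\label{down}
\end{align}
For Eq.~(\ref{down}), start from $\phi=(1,1)/\sqrt2$ and use $\partial_x(\phi_1\phi_2)\ge2\tilde\kappa\,\phi_1\phi_2$ and $|\phi|^2\ge2\phi_1\phi_2$. For Eq.~(\ref{up}), take a real solution and set
\[
\delta=(1+\Lambda)^{-2},\qquad \beta=\bigg(\frac{|1-\tilde F|+\delta}{|1+\tilde F|+\delta}\bigg)^{1/2},\qquad E=\beta\phi_1^2+\frac{\phi_2^2}{\beta}.
\]
Eq.~(\ref{real}) and $2|\phi_1\phi_2|\le E$ give
\[
\partial_x\ln E\le\frac{2W_k\,[(1-\tilde F^2)_++\delta]}{\sqrt{(|1-\tilde F|+\delta)(|1+\tilde F|+\delta)}}+|\partial_x\ln\beta|
\le2\tilde\kappa+2\sqrt\delta\,W_k+|\partial_x\ln\beta| .
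\]
Now $\tilde F$ is a rational function of $u$ divided by the square root of another, both of bounded degree. Hence $\ln\beta$ has a bounded number of monotone pieces. Also $|\ln\beta|\le\frac12\ln(1+2/\delta)$. Integration yields Eq.~(\ref{up}).

Consider an upper-branch mode with $w\ge w_*-\theta$. It has $k\le C\mu$, and so $W_k\le C\mu\sqrt h$. By Eq.~(\ref{h}), $Ch\ge\theta(1-u)+(1-u)^2$. Together with Eq.~(\ref{top}), this gives
\begin{equation}\label{ints}
\Lambda\le C\mu\ln\frac1\theta,\qquad \int_{y<y_*}W_k\,dx\le C\mu,\qquad
\int W_k\sqrt\eta\,dx\le C\sqrt\mu\int_\eps^1\frac{du}{h^{1/4}}\le C\sqrt\mu .
\end{equation}
Since $|\tilde\kappa-\kappa|\le W_k\sqrt{2\eta}$, replacing $\tilde\kappa$ by $\kappa$ in an integral costs at most $C\sqrt\mu$. Eqs.~(\ref{GX}) and (\ref{up}) now give
\begin{equation}\label{lower}
\Gamma\ge\rho^{-2}e^{-\sigma-R}.
\end{equation}

In the other direction, we show that for $w\ge w_*$, $w\neq0$,
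\begin{equation}\label{upper}
\Gamma\,n(w)\le\rho^2e^{-I(q)+R}.
\end{equation}
Let $y_m$ minimize $|F|$. Let $[y_1,y_2]$ be the closure of the component of $\{|\tilde F|<1\}$ containing $y_m$, or the single point $y_m$ if there is no such component. Then $|F(y_1)|\ge1-\eta(y_1)$, and likewise at $y_2$ unless $y_2=y_\eps$. By Eq.~(\ref{single}),
\begin{equation}\label{sides}
|F|\ge1-\eta(y_1)\ \text{ for }y<y_1,\qquad |F|\ge1-\eta(y_2)\ \text{ for }y>y_2 .
\end{equation}
We examine these two side regions using Eq.~(\ref{ints}).
\begin{itemize}
\item For $y>y_2$ we have $\eta(y_2)\le\eta$. So $\kappa\le W_k\sqrt{2\eta}$, and its integral is at most $C\sqrt\mu$.
\item For $y<y_1$ and $w>0$, we have $y_m=w$, and so $|F(y)|\ge|F(y_1)|\,\eta(y_1)/\eta(y)$. Thus $\kappa$ vanishes unless $\eta(y_1)\le2\eta(y)$. Again its integral is at most $C\sqrt\mu$.
\item If $w<0$ and $y_1\le y_*$, then $\int_{y<y_1}\kappa\,dx\le\mu^{-1/2}\int_{y<y_*}W_k\,dx\le C\sqrt\mu$.
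\item If $w<0$ and $y_1>y_*$, then Eq.~(\ref{sides}) gives $y_*-w\ge(1-\frac1{4\mu})W_0(y_*)$. By Eq.~(\ref{top}), $-w/\theta\ge I-C$, and Eq.~(\ref{upper}) follows from $\Gamma\le1$.
\end{itemize}
Outside the last case, split $\X$ at $y_1$ and $y_2$. A matrix in $SL(2,\mathbb R)$ has the same norm as its inverse, so Eqs.~(\ref{up}) and (\ref{down}) give
\[
\ln\|\X\|\ge\ln\|\X_{[y_1,y_2]}\|-\ln\|\X_{y<y_1}\|-\ln\|\X_{y>y_2}\|\ge\sigma/2-R .
\]
Since $n(w)\le e^{-(-w)_+/\theta}$, Eqs.~(\ref{GX}) and (\ref{action}) complete the proof of Eq.~(\ref{upper}).

\paragraph{Summing over modes.} At fixed $w$, direct integration over the propagating $k$ gives $\int\rho^2d^2k\le C(y_\eps-w)^2$. On the upper branch we use Eq.~(\ref{upper}) for $w\ge w_*$, and $\Gamma\le1$ for $w<w_*$. Its contributions to $J$ and $|H|$ are then at most $e^{-I+R}$. Because $|w_*|\le C\mu\theta$, its negative contribution to $H$ is at most $\theta^2e^{-I+R}$ in size. On the lower branch $w>y_\eps+W_0(y_\eps)>y_\eps+\theta I$. That branch contributes at most $C\mu^3e^{-I-y_\eps/\theta}$, which is negligible since $y_\eps/\theta\ge\mu/(C\theta)$.

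For lower bounds we apply Eq.~(\ref{lower}) to a window of modes with $k\le1$. In both windows below, $\rho$ is bounded.

If $\theta\ge\mu^{-2}$, take $w_*-\theta\le w\le w_*$. Then $y-w\ge W_0$ everywhere, so $1-F^2\le\mu^{-2}$ and $\sigma\le2\Lambda/\mu\le C\ln\mu$. Also $n\ge e^{-I-1}/2$. Hence $J\ge e^{-I-R}$.

If $\theta\le\mu^{-2}$, take $1\le w\le2$, so that $n\ge1/2$. For $y$ of order one, $G_k=c_0y^2$ and $dx=\nu\,dy/(6y^2)$ up to relative errors $O(1/\mu)$, where $c_0=6\mu^2/\nu^2<1$. This region contains a complete barrier, and by Eq.~(\ref{single}) there is no other. Thus
\[
\sigma=\frac\nu3\int\sqrt{[c_0y^2-(y-w)^2]_+}\;\frac{dy}{y^2}+O(1)=\frac{\pi\nu}{3}\big(1-\sqrt{1-c_0}\big)+O(1)=I_1+O(1).
\]
The window contributes at least $e^{-I_1-R}\ge e^{-I-R}$ to both $J$ and $H$. For $\theta\le\exp(-\mu^{2/3})$ this dominates the negative part of $H$. We have arrived at the following result.

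\begin{proposition}\label{rate}
Suppose $c(q_0)<1$. For all sufficiently large $L$, uniformly in $q_0\le q<1$,
\[
e^{-I(q)-R}\le J(q)\le e^{-I(q)+R},\qquad |H(q)|\le e^{-I(q)+R}.
\]
If moreover $\theta\le\exp(-\mu^{2/3})$, then $H\ge e^{-I_1-R}$. The exponent $I(q)$, given by Eq.~(\ref{Is}), is proportional to $L$ and decreases strictly to $I_1$ as $q\to1$.
\end{proposition}

\section*{\large\textsf{4. The Long-Term Fate of Charged Flat Black Holes}}

We now insert the exact fluxes (\ref{flux}) into Eq.~(\ref{flow}). About the neutral radiation we assume only that $P(q)$ is continuous, positive and independent of $L$ on $[0,1)$, and that
\begin{equation}\label{p}
\lim_{q\to1}\frac{\ln P}{\ln\theta}=p\in(0,\infty).
\end{equation}
The Stefan--Boltzmann law of \cite{OC} has $p=4$. Greybody factors that change the power or add logarithms are also covered.

\paragraph{Above threshold, any $L$.} Let $c(1)<1$, fix $L$, and let $\theta\to0$. In this paragraph constants may depend on $L$. Choose a fixed compact window of upper-branch modes with $w>0$ and bounded $\rho$. For these modes $\tilde F\to-\infty$ at the horizon uniformly in $q$, so $\int\tilde\kappa\,dx$ stays bounded. Eqs.~(\ref{GX}) and (\ref{up}) give $\Gamma\ge C^{-1}[\ln(1/\theta)]^{-C}$. The negative part of $H$ is $O(\theta^2)$, simply because $\Gamma\le1$. By Eq.~(\ref{p}), therefore, $H>P$ for all small $\theta$. Eq.~(\ref{passive}) then gives $J>0$, so $dq/d\tau<0$ near extremality.

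A solution of a continuous autonomous scalar equation is monotone. Hence $q$ converges to a fixed point $q_\infty<1$. [Negative $q$ is covered by charge conjugation.] It remains to check that $\gamma=(P-H)/\theta$ is positive there. If $q_\infty=0$, then $H\le0$ by Eq.~(\ref{passive}), so $\gamma>0$. If $q_\infty>0$, then $\gamma=D$. In that case $\gamma\le0$ would imply $J\le0$, hence $H\le0$, hence $\gamma\ge P/\theta>0$, a contradiction. So Eq.~(\ref{late}) always holds.

\paragraph{Above threshold, large $L$.} Let $c(q_0)<1$ and $q\ge q_0$, and fix a small $\alpha>0$.

If $\theta\ge e^{-(1-\alpha)I_1/p}$, then $R=O(\sqrt\mu)$, and Eq.~(\ref{p}) gives $P\ge e^{-(1-\alpha/2)I_1}$ for large $L$. By Proposition \ref{rate}, $|H|+\theta D\le e^{-I_1+R}\ll P$. So $q$ increases.

If $\theta\le e^{-(1+\alpha)I_1/p}$, then Eq.~(\ref{p}) gives $P\,[\ln(1/\theta)]^C\le e^{-(1+\alpha/2)I_1}$ for large $L$. By Proposition \ref{rate}, $H>P$ and $D>0$. So $q$ decreases.

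The limit $\theta_\infty$ therefore lies between these two temperatures, and Proposition \ref{rate} also determines $\gamma=D(q_\infty)$. The charge lost on the way from $q_0$ to a fixed $q_1<1$ is given by
\begin{equation}\label{lost}
\ln\frac{Q^*(q_0)}{Q^*(q_1)}=\int_{q_0}^{q_1}\frac{\theta D}{P-H-\theta D}\,\frac{dq}{q}.
\end{equation}
The integrand is $e^{-I(q)+O(\sqrt\mu)}$. Since $-C\mu\le dI/dq<0$, the integral is $e^{-I(q_1)+O(\sqrt\mu)}$.

\paragraph{Below threshold.} Let $c(1)>1$. Then $W_0(y_\eps)-y_\eps\ge\Delta$ for all $q$, with $\Delta>0$ proportional to $L$. The upper branch has $w<-\Delta$ and the lower branch has $w>\Delta$. Hence $H\le0$ and $|J|\le C(1+\mu)^2e^{-\Delta/\theta}$.

It follows that $\theta|D|\le P/2$ on $[q(0),1)$, provided either that $q(0)$ is close enough to $1$, or that $q(0)>0$ and $L$ is large enough. Then $d\ln q/d\tau\ge P/(2\theta)$, so $q\to1$. The integrand of Eq.~(\ref{lost}) is bounded in size by $2\theta|D|/(qP)$, which is integrable up to $q=1$. The charge therefore has a nonzero limit.

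Collecting the three cases gives our main result.

\begin{proposition}\label{main}
Let a planar black hole with $0<q(0)<1$ evolve by Eq.~(\ref{law}), with the Dirac fluxes (\ref{flux}) and a neutral power as in Eq.~(\ref{p}).
\begin{enumerate}
\item[(i)] Suppose $e^2>8\pi m^2$ and the absorber satisfies $c(1)<1$. For \textbf{every} $L$ and every initial mass, $q$ tends to a limit $q_\infty<1$. The hole loses all of its mass and charge, according to Eq.~(\ref{late}).
\item[(ii)] Suppose also that $c(q(0))<1$, and let $L\to\infty$ at fixed $q(0)$. The fraction of the charge lost by the time the hole reaches any fixed $q_1\in(q(0),1)$ is $\exp[-I(q_1)+O(\sqrt\mu)]$. The final state has
\[
1-q_\infty^2=\exp\Big[-\big(1+o(1)\big)\frac{I_1}{p}\Big],\qquad \gamma=\exp\big[-\big(1+o(1)\big)I_1\big],
\]
with $I_1$ given by Eq.~(\ref{I1}).
\item[(iii)] Suppose $c(1)>1$, which holds for every absorber if $e^2\le8\pi m^2$. If $q(0)$ is close enough to $1$, or if $L$ is large enough, the hole tends to an extremal black hole of nonzero charge.
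\end{enumerate}
\end{proposition}

\section*{\large\textsf{5. Conclusion: Slow Discharge Leads to a Non-Extremal Attractor}}

The inefficiency of charge loss found in \cite{OC} survives an exact treatment of the Dirac field. Proposition \ref{main}(ii) sharpens it from an upper bound on an approximate rate to a two-sided estimate of the total charge lost. In particular, for large enough $L$ the hole reaches $q^2=1/3$ with its charge essentially intact, as the brane scenario of \cite{OMC} requires.

Unless such an instability intervenes, however, a hole that can shed electron-like particles does not end at extremality. Neutral cooling switches off as $T\to0$, while heating by pair creation does not. The two balance at a nonzero $\theta$, after which the hole shrinks self-similarly and loses all its charge. The HW model has a similar attractor, but puts it in the wrong place because it omits the heating. With the same Stefan--Boltzmann law, it gives $-\ln\theta_\infty$ as one third of the extremal discharge exponent, whereas the Dirac flux gives one quarter.

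Propositions \ref{rate} and \ref{main} concern a free Dirac field, a planar horizon, an idealized absorber and quasi-static evolution. We have not tracked the constants in $R$, so the large-$L$ statements are asymptotic and do not certify a particular value of $L$. On a finite torus the transverse momenta are discrete, and the quantum gravity effects of \cite{BIPU} should matter at low enough temperature. That regime is not covered here.

\begin{thebibliography}{99}\small
\bibitem{Hawking} S.~W.~Hawking, Commun.\ Math.\ Phys.\ 43 (1975) 199.
\bibitem{HH} D.~Harlow, P.~Hayden, ``Quantum Computation vs.\ Firewalls'', arXiv:1301.4504.
\bibitem{AMPS} A.~Almheiri, D.~Marolf, J.~Polchinski, J.~Sully, ``Black Holes: Complementarity or Firewalls?'', arXiv:1207.3123.
\bibitem{HW} W.~A.~Hiscock, L.~D.~Weems, Phys.\ Rev.\ D 41 (1990) 1142.
\bibitem{Gibbons} G.~W.~Gibbons, Commun.\ Math.\ Phys.\ 44 (1975) 245.
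\bibitem{Ong19} Y.~C.~Ong, ``The Attractor of Evaporating Reissner-Nordstr\"om Black Holes'', arXiv:1909.09981.
\bibitem{OMC} Y.~C.~Ong, B.~McInnes, P.~Chen, ``Cold Black Holes in the Harlow-Hayden Approach to Firewalls'', arXiv:1403.4886.
\bibitem{OC} Y.~C.~Ong, P.~Chen, ``Charge Loss (or the Lack Thereof) for AdS Black Holes'', arXiv:1404.5215.
\bibitem{BIPU} A.~R.~Brown, L.~V.~Iliesiu, G.~Penington, M.~Usatyuk, ``The evaporation of charged black holes'', JHEP 01 (2026) 109, arXiv:2411.03447.
\bibitem{LS} P.~Lin, G.~Shiu, ``Schwinger effect of extremal Reissner-Nordstr\"om black holes'', arXiv:2409.02197.
\bibitem{Rakic} I.~Rakic, ``The evaporation of near-extremal black holes through charged particle emission'', arXiv:2512.18895; ``Revisiting pair creation and vacuum decay of large charged black holes'', arXiv:2612.04744.
\bibitem{PT} B.~Pioline, J.~Troost, ``Schwinger pair production in AdS$_2$'', arXiv:hep-th/0501169.
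\bibitem{CK} C.-M.~Chen, S.~P.~Kim, ``Schwinger Effect from Near-extremal Black Holes in (A)dS Space'', arXiv:2002.00394.
\bibitem{Zhang} J.~Zhang et al., ``Pair production from Reissner-Nordstr\"om-anti-de Sitter black holes'', arXiv:2003.06398.
\bibitem{Page} D.~N.~Page, Phys.\ Rev.\ D 14 (1976) 3260.
\bibitem{CHT} B.~E.~Taylor, C.~M.~Chambers, W.~A.~Hiscock, Phys.\ Rev.\ D 58 (1998) 044012.
\bibitem{Ori} A.~Ori, Phys.\ Rev.\ D 63 (2001) 104016.
\bibitem{SW} N.~Seiberg, E.~Witten, ``The D1/D5 System and Singular CFT'', arXiv:hep-th/9903224.
\bibitem{McInnes} B.~McInnes, ``Bounding the Temperatures of Black Holes Dual to Strongly Coupled Field Theories on Flat Spacetime'', arXiv:0905.1180.
\bibitem{FLMV} T.~Faulkner, H.~Liu, J.~McGreevy, D.~Vegh, ``Emergent quantum criticality, Fermi surfaces, and AdS$_2$'', arXiv:0907.2694.
\bibitem{DH} F.~Denef, S.~A.~Hartnoll, ``Landscape of superconducting membranes'', arXiv:0901.1160.
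\bibitem{Affleck} I.~Affleck, Phys.\ Rev.\ Lett.\ 46 (1981) 388.
\end{thebibliography}

\end{document}
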